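\documentclass[12pt,oneside]{amsproc}
\usepackage{amssymb}
\usepackage{amsthm}

\title[Products of nuclear operators]
{A short proof of Reinov's theorem on products of nuclear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

In 2014 B.~S.~Mityagin asked whether a composition of two nuclear operators
between Banach spaces must factor through a trace class operator in a Hilbert
space. O.~I.~Reinov [5] showed that it need not. He also announced the best
exponent $r$ such that every product of $n$ operators which are
$s_1$-, \dots, $s_n$-nuclear factors through the Schatten class $S_r$.
This note gives a short proof of the whole theorem.

The harder part has been to show that $r$ cannot be lowered, and the earlier
arguments do this by way of eigenvalues. The argument in [5] covers two
nuclear factors. It uses Carleman's continuous function, the fact that every
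operator from $C(K)$ to a Hilbert space is $2$-summing, the principle of
related operators, and Weyl's inequality. A similar spectral argument for a
single $s$-nuclear factor is in [8, \S3]. The general case was proved in [6],
by means of an estimate for the powers of the Fourier matrix in $l_1^N$. That
estimate is also tied to their eigenvalues, and it holds up to an absolute
constant. (Our description of [6] follows its author's account in
[7, \S\S3--4].)

We use test matrices of the same kind and, as in [6], assemble the final
example in $l_1$. The new step is the estimate for these matrices. If an
arbitrary factorization of the $n$-th power of a Hadamard matrix is multiplied
by the matrix once more, the Hilbert--Schmidt norms of the two outer factors
can be bounded by looking at their rows and columns. H\"older's inequality,
which is needed for the positive part of the theorem anyway, then gives the
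exact lower bound. No eigenvalue estimates, summing operators or versions of
Grothendieck's theorem are required, and the scalars may be real or complex.
The positive part contains no new idea. It is Reinov's argument (see
[7, Theorem~1]), based on Grothendieck's splitting of a nuclear representation
([2, Chap.~II]; see also [8, \S1]), and we only write it more briefly.
\smallskip

Let $X,Y$ be Banach spaces, $H$ a Hilbert space, and $L(X,Y)$ the space of
bounded operators. The unit vectors of sequence spaces are denoted by $e_i$.
For $0<s\le1$, the class $N_s(X,Y)$ of {\it $s$-nuclear}\ operators
({\it nuclear}, if $s=1$) consists of those $T$ for which
$$
\nu_s(T)=\inf\Big\{\Big(\sum_i\|x_i'\|^s\|y_i\|^s\Big)^{1/s}:\
T=\sum_i\langle x_i',\cdot\,\rangle y_i,\ x_i'\in X^*,\ y_i\in Y\Big\}
$$
is finite.

For a compact operator $V$ between Hilbert spaces, with singular numbers
$\mu_i$, put $\sigma_p(V)=(\sum_i\mu_i^p)^{1/p}$, $0<p<\infty$. We write
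$V\in S_p$ when this is finite. By $S_\infty$ we mean all bounded operators,
with the operator norm $\sigma_\infty$. Two textbook facts will be used. First,
for any orthonormal bases $(f_j)$ of the domain and $(g_i)$ of the target space,
\begin{equation}\label{hs}
\sigma_2(V)^2=\sum_{i,j}|(Vf_j,g_i)|^2=\sum_j\|Vf_j\|^2=\sum_i\|V^*g_i\|^2 .
\end{equation}
The second is H\"older's inequality ([3]; [1, p.~262]): if $0<p,q\le\infty$,
$V_1\in S_p$ and $V_2\in S_q$, then
\begin{equation}\label{holder}
\sigma_u(V_1V_2)\le\sigma_p(V_1)\,\sigma_q(V_2),\qquad 1/u=1/p+1/q .
\end{equation}
(It is usually stated for one complex Hilbert space. The general case follows
by taking orthogonal sums and complexifying.)
\smallskip

{\bf Definition} [5].\,
An {\it $S_p$-factorization}\ of $T\in L(X,Y)$ is an identity $T=BUA$ with
$A\in L(X,H)$, $U\in S_p(H)$ and $B\in L(H,Y)$, for some Hilbert space $H$.
The infimum of $\|A\|\,\sigma_p(U)\,\|B\|$ over all of them is denoted by
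$\gamma_{S_p}(T)$. If there are none, we set $\gamma_{S_p}(T)=\infty$.
\smallskip

{\bf Theorem} (Reinov).\
{\it Let $n\ge1$, $s_1,\dots,s_n\in(0,1]$ and
$$
1/r=1/s_1+\dots+1/s_n-(n+1)/2 .
$$

{\rm(a)} For all Banach spaces $X_1,\dots,X_{n+1}$ and all
$T_k\in N_{s_k}(X_k,X_{k+1})$, the operator $T=T_n\cdots T_1$ has an
$S_r$-factorization, and
$$
\gamma_{S_r}(T)\le\prod_{k=1}^n\nu_{s_k}(T_k).
$$

{\rm(b)} This is sharp. Equality in {\rm(a)} is attained by operators of
arbitrarily large rank, and there are $T_k\in N_{s_k}(l_1,l_1)$ whose product
has no $S_t$-factorization for any $t\in(0,r)$.}
\smallskip

The two corollaries stated in [5] are the case $n=2$.
\smallskip

{\bf Corollary 1}.\
{\it For $s,q\in(0,1]$, the least $r$ such that every product of an
$s$-nuclear and a $q$-nuclear operator has an $S_r$-factorization is given by
$1/r=1/s+1/q-3/2$.}
\smallskip

{\bf Corollary 2}.\
{\it For products of two nuclear operators this least exponent is $2$. In
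particular, the answer to Mityagin's question is negative.}
\smallskip

{\it Proof of}\ (a). By homogeneity, it suffices to show that
$\gamma_{S_r}(T)\le1$ when $\nu_{s_k}(T_k)<1$ for all $k$. In that case
$$
T_kx=\sum_i a_{ki}^{1/s_k}\langle x'_{ki},x\rangle y_{ki},
\qquad \|x'_{ki}\|,\|y_{ki}\|\le1,\quad a_{ki}\ge0,\quad \sum_i a_{ki}<1 .
$$
Thus $T_k=B_kD_kA_k$, where the operators
$X_k\overset{A_k}\longrightarrow l_2\overset{D_k}\longrightarrow l_2
\overset{B_k}\longrightarrow X_{k+1}$ are given by
$$
A_kx=\big(\sqrt{a_{ki}}\,\langle x'_{ki},x\rangle\big)_i,\qquad
D_k=\operatorname{diag}\big(a_{ki}^{1/s_k-1}\big),\qquad
B_k\xi=\sum_i\sqrt{a_{ki}}\,\xi_i\,y_{ki}
$$
(with $D_k=I$ if $s_k=1$). We have $\|A_k\|\le1$, and $\|B_k\|\le1$ by the
Cauchy--Schwarz inequality. Also $\sigma_{p_k}(D_k)\le1$ for $1/p_k=1/s_k-1$.
The $(i,j)$ entry of $A_{k+1}B_k$ has modulus at most
$\sqrt{a_{k+1,i}\,a_{kj}}$, so $\sigma_2(A_{k+1}B_k)\le1$ by \eqref{hs}. Now
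$T=B_nUA_1$, where
$$
U=D_n(A_nB_{n-1})D_{n-1}\cdots D_2(A_2B_1)D_1 .
$$
Since $\sum_k(1/s_k-1)+(n-1)/2=1/r$, inequality \eqref{holder} gives
$\sigma_r(U)\le1$. \qed
\smallskip

{\it Proof of}\ (b). For $N=2^j$, let $W=W_N$ be the $j$-th Kronecker power of
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, regarded as an
operator in $l_1^N$. Its entries have modulus $1$, and $W^*W=NI$. We claim that
\begin{equation}\label{key}
\gamma_{S_t}(W^n)\ge N^{1/t+(n+1)/2},\qquad 0<t\le\infty .
\end{equation}

Take any $S_t$-factorization
$$
W^n:\ l_1^N\overset A\longrightarrow H\overset U\longrightarrow H
\overset B\longrightarrow l_1^N ,
$$
scaled so that $\|A\|=\|B\|=1$. For $i=1,\dots,N$ and $h\in H$,
$$
\|Ae_i\|\le1,\qquad |(WBh)_i|\le\|Bh\|_{l_1^N}\le\|h\| .
$$
Now give the $N$-dimensional space its Euclidean norm. The second inequality
says that $\|(WB)^*e_i\|\le1$. So \eqref{hs} yields $\sigma_2(A)\le\sqrt N$ and
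$\sigma_2(WB)\le\sqrt N$. On the other hand, all $N$ singular numbers of
$W^{n+1}=(WB)UA$ are equal to $N^{(n+1)/2}$. Applying \eqref{holder} with
$1/u=1/2+1/t+1/2$, we get
$$
N^{1+1/t+(n+1)/2}=\sigma_u(W^{n+1})
\le\sigma_2(WB)\,\sigma_t(U)\,\sigma_2(A)\le N\sigma_t(U).
$$
This proves \eqref{key}.

A matrix $M$ with rows $m_i$ acts in $l_1^N$ or $l_1$ by
$Mx=\sum_i\langle m_i,x\rangle e_i$. Hence
\begin{equation}\label{rows}
\nu_s(M)^s\le\sum_i\|m_i\|_\infty^s
\end{equation}
whenever the sum is finite. In particular, $\nu_s(W)\le N^{1/s}$. Put
$\alpha=\sum_k1/s_k=1/r+(n+1)/2$. By \eqref{key} and (a),
$$
N^\alpha\le\gamma_{S_r}(W^n)\le\prod_{k=1}^n\nu_{s_k}(W)\le N^\alpha ,
$$
so equality holds in (a) for $T_1=\dots=T_n=W$.

Finally, view $l_1$ as the $l_1$-sum of the spaces $l_1^{2^j}$, $j\ge1$, and
define block diagonal operators
$$
T_k=\bigoplus_{j\ge1}\,(j^{-2}2^{-j})^{1/s_k}\,W_{2^j},\qquad k=1,\dots,n .
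$$
By \eqref{rows}, $\nu_{s_k}(T_k)^{s_k}\le\sum_j j^{-2}<\infty$. The $j$-th block
of $T=T_n\cdots T_1$ is $(j^{-2}2^{-j})^\alpha\,W_{2^j}^n$. It is obtained by
composing $T$ with an inclusion and a projection of norm one, which cannot
increase $\gamma_{S_t}$. Therefore \eqref{key} gives
$$
\gamma_{S_t}(T)\ge(j^{-2}2^{-j})^\alpha\,2^{j(1/t+(n+1)/2)}
=j^{-2\alpha}\,2^{j(1/t-1/r)}\qquad\text{for all } j .
$$
If $t<r$, the right-hand side tends to infinity with $j$. Thus $T$ has no
$S_t$-factorization. \qed
\smallskip

{\bf Remark 1}.\
The value $r=\infty$ occurs only for $n=1$, $s_1=1$. In this case a standard
adjustment (see [8, \S1]) makes the middle factor compact without changing the
bound. Since $\sum_i a_{1i}<1$, there are $\delta_i\in(0,1]$ with
$\delta_i\to0$ and $\sum_i a_{1i}/\delta_i\le1$. Use $a_{1i}/\delta_i$ in place
of $a_{1i}$ in $A_1$ and $B_1$, and take $D_1=\operatorname{diag}(\delta_i)$.
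\smallskip

{\bf Remark 2}.\
The proof of \eqref{key} works for every matrix with unimodular entries and
$W^*W=NI$. It therefore applies to the Fourier matrix
$W=(e^{2\pi i\,lm/N})_{l,m=1}^N$ of any order $N$. Together with \eqref{rows}
it gives
$$
\gamma_{S_t}(W^n)\ge N^{1/t-1/r}\prod_{k=1}^n\nu_{s_k}(W),\qquad 0<t\le r .
$$
This is the finite-dimensional lower estimate of [6] (restated in [7, \S4]),
with its absolute constant $G$ replaced by $1$. For $t=\infty$, our row and
column argument reduces to the familiar inequality
$\sigma_1(M)\le N\gamma_{S_\infty}(M\colon l_1^N\to l_\infty^N)$; see, for
example, [4].

\bigskip

\centerline{REFERENCES}

\bigskip

\noindent[{\bf 1}]\, M. Sh. Birman, M. Z. Solomjak,
{\it Spectral Theory of Self-Adjoint Operators in Hilbert Space},
Reidel, Dordrecht, 1987.

\noindent[{\bf 2}]\, A. Grothendieck,
{\it Produits tensoriels topologiques et espaces nucl\'eaires},
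Mem. Amer. Math. Soc., {\bf 16} (1955).

\noindent[{\bf 3}]\, A. Horn,
{\it On the singular values of a product of completely continuous operators},
Proc. Nat. Acad. Sci. USA, {\bf 36} (1950), 374--375.

\noindent[{\bf 4}]\, N. Linial, S. Mendelson, G. Schechtman, A. Shraibman,
{\it Complexity measures of sign matrices},
Combinatorica, {\bf 27}:4 (2007), 439--463.

\noindent[{\bf 5}]\, O. I. Reinov,
{\it On products of nuclear operators},
Funct. Anal. Appl., {\bf 51}:4 (2017), 316--317; arXiv:2105.01247.

\noindent[{\bf 6}]\, O. I. Reinov,
{\it On the product of $s$-nuclear operators},
Math. Notes, {\bf 107}:2 (2020), 357--362.

\noindent[{\bf 7}]\, O. I. Reinov,
{\it On the product of $l_{s,r}$-nuclear operators and operators close to them},
Itogi Nauki i Tekhniki. Sovrem. Mat. Pril. Temat. Obz., {\bf 207} (2022),
107--119; arXiv:2105.02992.

\noindent[{\bf 8}]\, O. I. Reinov,
{\it Remarks on some results of G. Pisier and P. Saab on convolutions},
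arXiv:2203.16026.

\end{document}
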